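\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,lmodern,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathrm{J}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Sharp spectral gap under exchangeability]{The sharp spectral gap of exchangeable log-concave measures in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal constant in the Kannan--Lov\'asz--Simonovits inequality is conjectured to be $5$. We prove that it tends to $5$, as the dimension grows, in the class of log-concave measures invariant under permutations of the coordinates. We also determine up to a factor $1+o(1)$ the spectral gap of every convex body with the symmetries of the cube or of the simplex: it is the gap of a one-dimensional marginal.
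\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a convex set with non-empty interior, possibly the whole space, and let $\mu$ be a probability measure on $\Omega$ with density $e^{-V}$, where $V$ is convex. The spectral gap $\lambda_1(\mu)$ of the Neumann operator $L=\Delta-\langle\nabla V,\nabla\rangle$ is the inverse of the best constant $C_P(\mu)$ in the Poincar\'e inequality
$$
\Var_\mu(f)\le C_P(\mu)\int|\nabla f|^2\,d\mu .
$$
We write $\lambda_1(\Omega)$ when $\mu$ is uniform, and $C_P(Z)$ for the constant of the law of a random variable $Z$. Bonnefont and Joulin \cite{BJ} stress that exact values are very rare outside product spaces, and that applications call for bounds free of unspecified constants. They obtain such bounds by intertwining, under curvature assumptions on $\partial\Omega$.

The order of magnitude of the gap is now known in general. Let $\sigma^2(\mu)$ be the largest eigenvalue of the covariance matrix. The conjecture of Kannan, Lov\'asz and Simonovits \cite{KLS}, proved recently in \cite{BK,BKL,SZ} and shortly before in \cite{MZ} for unconditional measures, says that
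\begin{equation}\label{eq:KLS}
\sigma^2(\mu)\le C_P(\mu)\le C_0\,\sigma^2(\mu)
\end{equation}
for a universal $C_0$. What remains is the value of $C_0$. E.~Milman \cite{M26} gives a short proof with $C_0=161$ and indicates that $16$ can be reached. He also formulates a conjecture that would give $C_0=5$, and reports examples due to Bizeul showing that no smaller value is possible. The number $5$ is a high-dimensional effect, since the optimal constant on the line is $4$.

We establish the constant $5$ asymptotically for \emph{exchangeable} measures, that is, measures invariant under all permutations of the coordinates. No curvature, smoothness or product structure is assumed. Throughout, $X$ has law $\mu$ and
$$
e=d^{-1/2}(1,\dots,1),\qquad S=\langle X,e\rangle .
$$

\begin{theo}\label{theo:main}
There is a universal sequence $\ve_d\to0$ such that every exchangeable log-concave probability measure $\mu$ on $\R^d$ satisfies
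\begin{equation}\label{eq:main}
0\le C_P(\mu)-\max\{C_P(X_1),C_P(S)\}\le\Var(S)+\ve_d\,\sigma^2(\mu).
\end{equation}
In particular,
\begin{equation}\label{eq:five}
\lambda_1(\mu)\ge\frac{1}{(5+\ve_d)\,\sigma^2(\mu)} .
\end{equation}
The constant is optimal: the supremum of $C_P(\mu)/\sigma^2(\mu)$ over these measures tends to $5$ as $d\to\infty$.
\end{theo}

With more symmetry the term $\Var(S)$ disappears, and the gap itself is determined.

\begin{theo}\label{theo:sym}
There is a universal sequence $\ve_d\to0$ with the following property. Let $\mu$ be exchangeable and log-concave. Assume that $\mu$ is invariant under sign changes of the coordinates, or that it is supported on the hyperplane $e^\perp$. Then
$$
C_P(X_1)\le C_P(\mu)\le(1+\ve_d)\,C_P(X_1).
$$
\end{theo}

For instance, the gap of the unit ball of $\ell_p^d$ is asymptotic to $d^{2/p}$ times that of the density proportional to $e^{-|t|^p/p}$ on the line. The earlier results on $\ell_p$ balls \cite{LW,Sodin}, simplices \cite{BW} and Orlicz balls \cite{KM} hold up to universal factors. Symmetries were exploited for general log-concave measures in \cite{BC}, also without sharp constants.

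Our results have two limitations. They are asymptotic, and the proof gives no rate for $\ve_d$. Moreover, the inequality $C_P\le5\sigma^2$ for measures without symmetry is not proved here.

The proof uses the $L^2$ method. We first show that the Poincar\'e constant is almost attained by bounded Lipschitz functions, uniformly in the dimension, so that rare events may be discarded without loss. Next, after a small Gaussian convolution, an exchangeable convex potential behaves like a sum of one-dimensional potentials, except along a bounded number of collective directions. In these directions we use nothing but convexity, and only the direction $e$ escapes the resulting estimate. It is handled by a triangular solution of the divergence equation.

Section~\ref{sect:proof} carries out these steps and proves \eqref{eq:main}. Section~\ref{sect:bodies} contains the optimality of $5$, the proof of Theorem~\ref{theo:sym} and the examples. The Appendix proves the one-dimensional bound $C_P\le4\sigma^2$, which turns \eqref{eq:main} into \eqref{eq:five}.

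\section{Preliminary results and proof of the main estimate}\label{sect:proof}

\subsection{Basic material and notation}

Besides \eqref{eq:KLS}, we use three known facts.

\smallskip
$(F_1)$ Let $\gamma_\delta$ be the centered Gaussian measure with covariance $\delta I$. For log-concave $\mu$,
$$
C_P(\mu)\le C_P(\mu*\gamma_\delta)\le C_P(\mu)+\delta .
$$
The first inequality is due to Klartag and Putterman \cite{KP}, and the second follows by tensorization.

\smallskip
$(F_2)$ If $C_P(\mu)=1$ and $u$ is centered and $1$-Lipschitz, then $\int e^{tu}d\mu\le(2+t)/(2-t)$ for $0\le t<2$, see \cite{BL}.

\smallskip
$(F_3)$ For a log-concave law on the line, let $\mathcal I(p)$ be the density at the quantile of order $p$. Then $\mathcal I$ is concave on $(0,1)$, and a set of measure $p$ has boundary measure at least $\min\{\mathcal I(p),\mathcal I(1-p)\}$, see \cite{Bobkov}.

\smallskip
By $(F_1)$ we may work with measures $\mu=\mu^0*\gamma_\delta$, where $\mu^0$ is log-concave. For $x\in\R^d$, let $Y$ have law $\rho_x(dy)\propto e^{-|x-y|^2/2\delta}\mu^0(dy)$. The Bakry--\'Emery criterion gives $C_P(\rho_x)\le\delta$, and the potential of $\mu$ satisfies
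\begin{equation}\label{eq:post}
\nabla V(x)=\frac{x-\E Y}{\delta},\qquad
\nabla^2V(x)=\frac I\delta-\frac{\Cov(Y)}{\delta^2}.
\end{equation}
Hence $0\le\nabla^2V\le\delta^{-1}I$. The higher derivatives of $V$ are multiples of the cumulants of $Y$, so they are bounded too.

For a vector field $v$ with Jacobian matrix $\J v$, put $\nabla^*v=\langle\nabla V,v\rangle-\operatorname{div}v$. This is the adjoint of the gradient in $L^2(\mu)$. If $v$ is smooth with derivatives of polynomial growth, two integrations by parts give Bochner's identity
\begin{equation}\label{eq:bochner}
\int(\nabla^*v)^2\,d\mu=\int\Big(\tr\big((\J v)^2\big)+\langle\nabla^2V\,v,v\rangle\Big)d\mu .
\end{equation}
By density, every $v\in H^1(\mu)$ satisfies
\begin{equation}\label{eq:div}
\int(\nabla^*v)^2\,d\mu\le\int\big(\|\J v\|_{HS}^2+\delta^{-1}|v|^2\big)\,d\mu .
\end{equation}

\subsection{Bounded almost extremal functions}

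E.~Milman \cite{M09} showed that Lipschitz functions determine the Poincar\'e constant of a log-concave measure up to a universal factor. We need a statement that loses no factor. Its last step is Brooks' test function \cite{Brooks}.

\begin{lem}\label{lem:bounded}
For every $\ve>0$ there is $M<\infty$, independent of the dimension, with the following property. If $\mu=\mu^0*\gamma_\delta$ with $\mu^0$ log-concave, there is a centered smooth function $f$, with bounded derivatives of all orders, such that
$$
\Var_\mu(f)=1,\quad |f|\le M,\quad |\nabla f|\le M\sqrt{\lambda_1(\mu)},\quad
\int|\nabla f|^2d\mu\le(1+\ve)\lambda_1(\mu).
$$
\end{lem}

\begin{proof}
Rescale so that $\lambda_1(\mu)=1$, and write $\mathcal E(f)=\int|\nabla f|^2d\mu$. The semigroup $P_t=e^{tL}$ satisfies, see \cite{BGL},
$$
|\nabla P_tf|\le\|f\|_\infty/\sqrt{2t},\quad
\mathcal E(P_tf)\le\mathcal E(f),\quad
\Var_\mu(P_tf)\ge\Var_\mu(f)-2t\,\mathcal E(f).
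$$
We may apply $P_t$ for a short time, mollify, center and normalize. It is therefore enough, given $0<a<1/100$, to find $f$ bounded in terms of $a$ alone, with $\Var_\mu(f)\ge1/3$ and $\mathcal E(f)\le(1+10a)\Var_\mu(f)$.

Take a bounded Lipschitz function $g$ with mean $0$, variance $1$ and $\mathcal E(g)\le1+a$. Let $g_T$ be its truncation to $[-T,T]$, and let $r=g-g_T$. Let $T_0\ge1$ be chosen later in terms of $a$. Since $\int_0^\infty\|r\|_1\,dT=1/2$, some $T\in[T_0,e^{1/a}T_0]$ satisfies $2T\|r\|_1\le a$. For this $T$,
$$
\Var_\mu(g_T)+\Var_\mu(r)\ge1-2a,\qquad \mathcal E(g_T)+\mathcal E(r)\le1+a .
$$
By the Poincar\'e inequality, each of the two energies exceeds the corresponding variance by at most $3a$. If $\Var_\mu(g_T)\ge1/3$, we take $f=g_T$. Otherwise $\Var_\mu(r)\ge1/2$, and
$$
\mathcal E(r)\le(1+6a)\|r\|_2^2,\qquad \mu(r\ne0)\le T_0^{-2}.
$$

Apply the needle decomposition \cite[Theorems 1.2 and 1.5]{Klartag} to the centered function $r^2-\|r\|_2^2$. It provides a $1$-Lipschitz function $u$, which we center, and writes $\mu$ as a mixture of probability measures $\mu_\omega$ with $\int r^2d\mu_\omega=\|r\|_2^2$. Each $\mu_\omega$ is either a point mass or a log-concave measure on an interval of a line, along which $u$ is an arclength parameter. Note that $\int u^2d\mu\le1$. By Markov's inequality, a proportion at least $a/2$ of the needles satisfy
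$$
\int|\nabla r|^2d\mu_\omega\le(1+8a)\int r^2d\mu_\omega,\quad
\mu_\omega(r\ne0)\le m:=\frac4{aT_0^2},\quad
\int u^2d\mu_\omega\le\frac4a .
$$
We take $T_0$ so large that $m<1/2$. These needles are then not point masses.

Fix one of them, and set $h_0=\min\{\mathcal I(m),\mathcal I(1-m)\}/m$. By $(F_3)$, a set of measure $p\le m$ has boundary measure at least $h_0p$. The co-area formula applied to $r^2$ gives $h_0\le h:=2\sqrt{1+8a}$. Suppose that the minimum defining $h_0$ is $\mathcal I(1-m)$. Concavity yields $\mathcal I(1-p)\le hp$ for all $p\ge m$. So the upper tail decays from the median at rate at most $h$ until it reaches the level $m$. The median of $u$ on the needle has modulus at most $\sqrt{8/a}$.

After replacing $u$ by $-u$ if necessary, this case occurs for a proportion at least $a/4$ of the needles. Consequently, for each $t>0$,
$$
\mu(u\ge t)\ge\frac a8\,e^{-h(t+\sqrt{8/a})},
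$$
provided $T_0$ is large in terms of $a$ and $t$.

Put $s=2\sqrt{1+9a}\in(h,3)$ and $f=\exp(s\min\{u,t\}/2)$. Then $\mathcal E(f)\le(1+9a)\|f\|_2^2$, and $\int f\,d\mu\le8$ by $(F_2)$. On the other hand, $\|f\|_2^2\ge c(a)e^{(s-h)t}$ with $c(a)>0$. Choosing first $t$ and then $T_0$ large in terms of $a$ finishes the proof.
\end{proof}

\subsection{Exchangeable convex potentials}\label{sect:frame}

The following setting is used until the end of Section~\ref{sect:proof}. We fix $\delta\in(0,1)$ and consider measures $\mu=\mu^0*\gamma_\delta$ along a sequence of dimensions $d\to\infty$. Here $\mu^0$ is centered, exchangeable and log-concave, with $\sigma^2(\mu^0)\le1$. Thus $\delta\le C_P(\mu)\le2C_0$.

After extraction, the law of $X_1$ converges weakly to a measure $\pi$, which is the convolution of a log-concave law with $\gamma_\delta$. Let $p$ be its density, and set
$$
b=-p'/p,\qquad\lambda=\lambda_1(\pi).
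$$
The function $b$ is smooth and $0\le b'\le1/\delta$. Constants may depend on $\delta$ and $\pi$, but never on $d$.

Let $m_x=d^{-1}\sum_i\delta_{x_i}$ be the empirical measure of $x\in\R^d$. Given $R\ge4$ and $\eta\in(0,1)$, we call $x$ \emph{regular} if
\begin{itemize}
\item[$\circ$] $|m_x(I)-\pi(I)|\le\eta$ for every interval $I$;
\item[$\circ$] $|\partial_iV(x)-b(x_i)|\le\eta$ for every $i$ with $|x_i|\le R$.
\end{itemize}

\begin{lem}\label{lem:grad}
Whenever $x_i\ne x_j$,
\begin{equation}\label{eq:schur}
0\le\frac{\partial_iV(x)-\partial_jV(x)}{x_i-x_j}\le\frac1\delta .
\end{equation}
Moreover, for fixed $R$ and $\eta$ there are functions $\chi:\R^d\to[0,1]$ with Lipschitz constant $O(d^{-1/2})$ such that $\mu(\chi=1)\to1$ and, for large $d$, every point within distance $2R$ of the support of $\chi$ is regular.
\end{lem}

\begin{proof}
By symmetry, $\partial_iV-\partial_jV$ vanishes on $\{x_i=x_j\}$. Its derivative along $e_i-e_j$ lies in $[0,2/\delta]$. This gives \eqref{eq:schur}.

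For Lipschitz $\varphi$, the Poincar\'e inequality gives $\Var_\mu(\int\varphi\,dm_x)=O(1/d)$. Hence $m_X\to\pi$ in probability for the bounded Lipschitz distance $d_{BL}$.

Now let $\varphi\ge0$ be smooth, non-zero and supported in an interval $I$ of length $a$. Put $Z=d^{-1}\sum_j\varphi(x_j)\partial_jV$. Since $\int|\nabla V|^2d\mu=\int\Delta V\,d\mu\le d/\delta$, we again have $\Var_\mu(Z)=O(1/d)$. Also
$$
\int Z\,d\mu=\E\varphi'(X_1)\longrightarrow\int\varphi\,b\,d\pi .
$$
So $Z/\int\varphi\,dm_x$ tends in probability to $\int\varphi b\,d\pi/\int\varphi\,d\pi$. If $x_1\in I$, the first ratio is within $a/\delta$ of $\partial_1V(x)$ by \eqref{eq:schur}, and the second is within $a/\delta$ of $b(x_1)$. Covering a large interval by short ones, we obtain $\partial_1V(X)-b(X_1)\to0$ in probability.

It follows that
$$
\Theta(x)=d_{BL}(m_x,\pi)+\frac1d\sum_j\min\{1,|\partial_jV(x)-b(x_j)|\}
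$$
tends to $0$ in probability. Its Lipschitz constant is $O(d^{-1/2})$.

If $\theta=\theta(R,\eta)>0$ is small enough, then $\Theta(x)\le2\theta$ implies that $x$ is regular. The first condition holds because $p$ is bounded. For the second, let $|x_i|\le R$. A proportion at least $c(R,\eta)>0$ of the indices $j$ satisfy $|x_j-x_i|\le\eta\delta/4$. At least one of them also satisfies $|\partial_jV-b(x_j)|\le\eta/2$, and we apply \eqref{eq:schur}. It remains to take $\chi=\min\{1,(2-2\Theta/\theta)_+\}$.
\end{proof}

Lemma~\ref{lem:grad} does not say that $\nabla^2V$ is close to the diagonal matrix with entries $b'(x_i)$, and this is false in general. It does hold on vectors with vanishing local averages.

Split $[-R,R]$ into intervals $I$ of equal length $\ell$, and let $\beta_I$ be the value of $b'$ at the midpoint of $I$. Given $x$, set $N_I=\{i:x_i\in I\}$ and $n_I=|N_I|$. For $v\in\R^d$, let $\bar v_I$ be the average of $v_i$ over $N_I$, and put
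$$
Q_x(v)=\sum_I\beta_I\sum_{i\in N_I}(v_i-\bar v_I)^2 .
$$

\begin{lem}\label{lem:hess}
Let $\ell$ be small in terms of $R$, and let $\eta\le\ell^3$. At every regular point $x$,
$$
\langle\nabla^2V(x)v,v\rangle\ge Q_x(v)-C_R\,\ell\,|v|^2,\qquad v\in\R^d .
$$
\end{lem}

\begin{proof}
Write $H=\nabla^2V(x)$ and let $Y$ have law $\rho_x$. For distinct $i,j$ in the same $N_I$, put
$$
D=Y_i-Y_j,\qquad t=\frac{x_i-x_j}{\delta},\qquad T=\tanh\frac{tD}2,\qquad g_{ij}(Y)=DT .
$$
We have $\Var(D)\le2\delta$, and $|\E D|\le|x_i-x_j|$ by \eqref{eq:post} and \eqref{eq:schur}. Since $D$ is log-concave, $\E D^4\le C$.

The measure $\rho_x$ is $e^{tD/2}$ times a measure invariant under the exchange of $Y_i$ and $Y_j$. Therefore
\begin{equation}\label{eq:swap}
\E\psi=\E[\psi\,T]\quad\text{if $\psi$ is odd under this exchange.}
\end{equation}
Let $z\in\R^d$ and $\phi=\langle z,Y-\E Y\rangle$. The function $D\big(\phi-(z_i-z_j)D/2\big)$ is odd. So \eqref{eq:post} and \eqref{eq:swap} give
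\begin{equation}\label{eq:pair}
(Hz)_i-(Hz)_j=\beta_{ij}(z_i-z_j)-\frac{\E[\phi\,g_{ij}]}{\delta^2},\qquad
\beta_{ij}=\frac1\delta-\frac{\E[D^2(1-T)]}{2\delta^2}.
\end{equation}

The coefficients $\beta_{ij}$ are symmetric and bounded. Applying \eqref{eq:swap} to $D$ gives $\E D=t\,\E D^2/2+O(|t|^3)$. Thus $\beta_{ij}$ is within $C\ell$ of the quotient in \eqref{eq:schur}. By regularity, $|\beta_{ij}-\beta_I|\le C_R\ell$ when $|x_i-x_j|\ge\ell^2$. For each $i\in N_I$, the remaining indices $j$ form a proportion at most $C_R\ell$ of $N_I$. Hence
\begin{equation}\label{eq:row}
\frac1{n_I}\sum_{j\in N_I\setminus\{i\}}|\beta_{ij}-\beta_I|\le C_R\ell,\qquad i\in N_I .
\end{equation}

Let $w$ vanish outside $\bigcup_IN_I$ and have sum zero on each $N_I$. Then
$$
\langle Hz,w\rangle=\sum_I\frac1{n_I}\sum_{i<j\text{ in }N_I}\big((Hz)_i-(Hz)_j\big)(w_i-w_j).
$$
Insert \eqref{eq:pair}. Its last term contributes $-\delta^{-2}\E[\phi\,G]$, where
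$$
G=\sum_I\frac1{n_I}\sum_{i<j\text{ in }N_I}(w_i-w_j)\,g_{ij}.
$$
The two partial derivatives of $g_{ij}$ are bounded by $|tD|$. By Jensen's inequality,
$$
\E|\nabla G|^2\le C\ell^2\sum_I\frac1{n_I}\sum_{i,j\in N_I}(w_i-w_j)^2=2C\ell^2|w|^2 .
$$
The Poincar\'e inequality for $\rho_x$ now gives $|\E[\phi\,G]|\le C\ell|z||w|$. By \eqref{eq:row} and the Cauchy--Schwarz inequality, replacing $\beta_{ij}$ by $\beta_I$ costs at most $C_R\ell|z||w|$. We have proved
$$
\Big|\langle Hz,w\rangle-\sum_I\beta_I\sum_{i\in N_I}z_iw_i\Big|\le C_R\,\ell\,|z||w| .
$$
Take $w_i=v_i-\bar v_I$ on $N_I$, and use this with $z=v$ and with $z=w$. Convexity gives $\langle Hv,v\rangle\ge2\langle Hv,w\rangle-\langle Hw,w\rangle$, and the lemma follows.
\end{proof}

\subsection{The key inequality for vector fields}

As in Helffer's criterion for spin systems \cite{Helffer}, we keep only the diagonal entries of the Jacobian matrix. That criterion needs the negative part of the interaction to be small. Here the interaction may cancel all the curvature in the collective directions.

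\begin{prop}\label{prop:key}
Fix $M>0$. Uniformly over smooth vector fields $v$ with $|v|\le M$ and $\int\|\J v\|_{HS}^2\,d\mu\le M$, we have, as $d\to\infty$,
\begin{equation}\label{eq:key}
\int\Big(\sum_i(\partial_iv_i)^2+\langle\nabla^2V\,v,v\rangle\Big)d\mu
\ge\lambda\int\big(|v|^2-\langle v,e\rangle^2\big)\,d\mu-o(1).
\end{equation}
\end{prop}

\begin{proof}
In this proof $\E$ denotes integration against $\mu$. We write $o(1)$ for a quantity that vanishes, uniformly in $v$, when we let $d\to\infty$, $\eta\to0$, $\ell\to0$ and $R\to\infty$, in this order. Since \eqref{eq:key} does not involve $\eta$, $\ell$ or $R$, such errors suffice.

Replace $v$ by $\chi v$, with $\chi$ from Lemma~\ref{lem:grad}. The left side increases by at most $o(1)$. The right side changes by $o(1)$, because $v$ is bounded. So we may assume that $v$ is locally Lipschitz and that all points within distance $2R$ of its support are regular.

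\smallskip
\emph{Step 1: the tails.} Choose smooth functions $\alpha,\tilde\alpha:\R\to[0,1]$ with $\alpha^2+\tilde\alpha^2=1$ and derivatives $O(1/R)$. We require $\alpha=1$ on $[-R/2,R/2]$ and $\alpha=0$ outside $[-R,R]$. Put $w_i=\alpha(x_i)v_i$ and $\tilde w_i=\tilde\alpha(x_i)v_i$. Then
\begin{equation}\label{eq:ims}
\E\sum_i(\partial_iv_i)^2=\E\sum_i(\partial_iw_i)^2+\E\sum_i(\partial_i\tilde w_i)^2+o(1).
\end{equation}

Let $r=\min\{b(R/2-1),-b(1-R/2)\}-\eta$. A regular point has a coordinate in $[R/2-1,R/2]$ and one in the opposite interval. By \eqref{eq:schur}, it satisfies $\operatorname{sign}(x_i)\,\partial_iV\ge r$ whenever $|x_i|\ge R/2$. Integration by parts gives
$$
r\,\E\tilde w_i^2\le\E\big[\operatorname{sign}(x_i)\,\partial_iV\,\tilde w_i^2\big]\le2\,\E|\tilde w_i\,\partial_i\tilde w_i| .
$$
The limits of $|b|$ at $\pm\infty$ are at least $2\sqrt\lambda$, since otherwise $\pi$ would violate $(F_2)$. Consequently
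\begin{equation}\label{eq:tail}
\E\sum_i(\partial_i\tilde w_i)^2\ge\lambda\,\E|\tilde w|^2-o(1).
\end{equation}

On each interval $I$, the function $\alpha$ is within $O(\ell)$ of a constant in $[0,1]$. So Lemma~\ref{lem:hess} yields
\begin{equation}\label{eq:curv}
\E\langle\nabla^2V\,v,v\rangle\ge\E\,Q_x(w)-o(1).
\end{equation}

\smallskip
\emph{Step 2: a law of large numbers.} Let $N=\{i:|x_i|\le R\}$ and $n=|N|$, and let $\pi_R$ be $\pi$ conditioned on $[-R,R]$. Let $x^{i,t}$ be the point obtained from $x$ by replacing $x_i$ with $t$. For $i\in N$, define functions of $t$, depending on $x$, by
$$
a_i(t)=w_i(x^{i,t}),\qquad\bar a=\frac1n\sum_{i\in N}a_i ,
$$
with $\bar a=0$ if $N$ is empty. They vanish outside $[-R,R]$, and they vanish identically unless $x$ is regular.

If the segment $\{x^{i,t}:|t|\le R\}$ meets the support of $v$, it consists of regular points. The conditional law of $\mu$ on it then has density between $e^{-2R\eta}$ and $e^{2R\eta}$ with respect to $\pi_R$. Thus, for $k\ge0$ vanishing outside the support of $v$,
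\begin{equation}\label{eq:fibre}
\E\big[1_{\{i\in N\}}\,k\big]=(1+O(R\eta))\;\E\Big[1_{\{i\in N\}}\int k(x^{i,t})\,\pi_R(dt)\Big].
\end{equation}

We claim that for measurable $\psi$ with $|\psi|\le1$,
\begin{equation}\label{eq:lln}
\frac1d\,\E\Big(\sum_{i\in N}w_i\,\psi(x_i)-n\int\bar a\,\psi\,d\pi_R\Big)^2\le C_{R,M}\Big(\frac1d+\eta^2\Big).
\end{equation}
To prove it, put $c_i=\int a_i\psi\,d\pi_R$ and
$$
h_i(x)=-\frac1{p(x_i)}\int_{-R}^{x_i}(a_i\psi-c_i)\,p\,dt\quad\text{if }i\in N,\qquad h_i(x)=0\quad\text{otherwise}.
$$
The function $h_i$ vanishes at $x_i=\pm R$, so the field $h$ is locally Lipschitz. For $i\in N$,
$$
b(x_i)h_i-\partial_ih_i=w_i\psi(x_i)-c_i .
$$
For $j\ne i$, the derivative $\partial_jh_i$ is given by the formula for $h_i$ with $\partial_jw_i$ in place of $w_i$. Together with \eqref{eq:fibre}, these facts give $\E(|h|^2+\|\J h\|_{HS}^2)\le C_{R,M}$. The expression in parentheses in \eqref{eq:lln} equals
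$$
\nabla^*h-\sum_{i\in N}\big(\partial_iV-b(x_i)\big)h_i .
$$
The first term is bounded in $L^2(\mu)$ by \eqref{eq:div}, and the second has modulus at most $\eta\sqrt d\,|h|$. This proves \eqref{eq:lln}.

\smallskip
\emph{Step 3: the bulk.} Let $\beta$ be the step function equal to $\beta_I$ on $I$. We have
$$
Q_x(w)=\sum_{i\in N}\beta(x_i)w_i^2-\sum_I\frac{\beta_I}{n_I}\Big(\sum_{i\in N_I}w_i\Big)^2 .
$$
At regular points, $n_I=(1+o(1))\,n\,\pi_R(I)$. Apply \eqref{eq:lln} with $\psi=1_I$. Up to $o(1)$, the mean of the last sum is
$$
\E\sum_I\frac{n\beta_I}{\pi_R(I)}\Big(\int_I\bar a\,d\pi_R\Big)^2\le\E\Big[n\int\beta\,\bar a^2\,d\pi_R\Big].
$$
We use \eqref{eq:fibre} for the other terms, and then replace $\beta$ by $b'$. Decomposing each $a_i$ as $(a_i-\bar a)+\bar a$, we get
\begin{align}
\E\Big[\sum_i(\partial_iw_i)^2+Q_x(w)\Big]
&\ge\E\sum_{i\in N}\int\big((a_i'-\bar a')^2+b'(a_i-\bar a)^2\big)\,d\pi_R\notag\\
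&\quad+\E\Big[n\int(\bar a')^2\,d\pi_R\Big]-o(1).\label{eq:split}
\end{align}

Every Lipschitz function $a$ on $\R$ that vanishes outside $[-R,R]$ satisfies
$$
\int(a'^2+b'a^2)\,d\pi_R\ge\lambda\int a^2\,d\pi_R,\qquad
\int a'^2\,d\pi_R\ge\lambda\Var_{\pi_R}(a).
$$
The second inequality follows from the Poincar\'e inequality for $\pi$. For the first, let $A$ be the primitive of $a$ that is centered under $\pi$. Then
$$
\int a^2d\pi=\int A\,(ba-a')\,d\pi\le\lambda^{-1/2}\|a\|_{L^2(\pi)}\|ba-a'\|_{L^2(\pi)},
$$
and we apply \eqref{eq:bochner} on the line.

Using the first inequality for $a_i-\bar a$ and the second for $\bar a$, the right side of \eqref{eq:split} is at least
$$
\lambda\,\E\Big[\sum_{i\in N}\int a_i^2\,d\pi_R-n\Big(\int\bar a\,d\pi_R\Big)^2\Big]-o(1).
$$
By \eqref{eq:fibre}, and by \eqref{eq:lln} with $\psi=1$, this equals
$$
\lambda\,\E\Big[|w|^2-\frac1n\Big(\sum_iw_i\Big)^2\Big]-o(1).
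$$
At a regular point, the proportion of coordinates outside $[-R/2,R/2]$ is $o(1)$. Hence $n^{-1}(\sum_iw_i)^2=\langle v,e\rangle^2+o(1)$. Combining this with \eqref{eq:ims}, \eqref{eq:tail} and \eqref{eq:curv} proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of the estimate \eqref{eq:main}}\label{sect:main}

The lower bound holds because $X_1$ and $S$ are $1$-Lipschitz images of $X$.

Suppose that the upper bound fails. After centering and scaling, there are $c>0$ and measures $\mu^0$, in dimensions $d\to\infty$, with $\sigma^2(\mu^0)=1$, for which $C_P(\mu^0)$ exceeds $\max\{C_P(X_1),C_P(S)\}+\Var(S)$ by at least $4c$. Convolve with $\gamma_\delta$, where $\delta<\min\{c,1\}$, and adopt the setting of Section~\ref{sect:frame}. The Poincar\'e constant is lower semicontinuous under weak convergence. So $(F_1)$ gives, for large $d$,
\begin{equation}\label{eq:contra}
C_P(\mu)\ge K_d+c,\qquad K_d:=\max\{1/\lambda,C_P(S)\}+\Var(S).
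\end{equation}

Fix a small $\ve>0$, and let $f$ be given by Lemma~\ref{lem:bounded}. After enlarging $M$, we have $|f|\le M$ and $|\nabla f|\le M$ for all $d$. Write $x=se+y$ with $y\in e^\perp$. We shall solve $\nabla^*v=f$ approximately by a field of the form
\begin{equation}\label{eq:field}
v=v_0(s)\,e+\nabla_yh(s,y).
\end{equation}
Such a triangular field is an infinitesimal Knothe map. Knothe maps were used to prove weighted Poincar\'e inequalities in \cite{CG}.

\smallskip
\emph{The slices.} Let $\mu_s$ be the conditional law of $y$ given $S=s$. It is log-concave, with generator $L_s=\Delta_y-\langle\nabla_yV,\nabla_y\rangle$. Write $X=X^0+\sqrt\delta\,G$, with $G$ standard Gaussian and independent of $X^0\sim\mu^0$. The density $q_d$ of $S$ is bounded below on compact sets, uniformly in $d$. For $|s|\le R$, conditioning on $S=s$ therefore multiplies the law of $X^0$ by a density at most $C_R$, and leaves the projection of $G$ on $e^\perp$ unchanged. Hence $\sigma^2(\mu_s)\le C_R$, and \eqref{eq:KLS} gives
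\begin{equation}\label{eq:slice}
C_P(\mu_s)\le C_R,\qquad|s|\le R .
\end{equation}

\smallskip
\emph{The choice of $v_0$.} The function $F_d(s)=\int f\,d\mu_s$ is bounded by $M$. Its derivative is $\int\partial_sf\,d\mu_s-\Cov_{\mu_s}(f,\partial_sV)$. Since $\partial_sV$ is $\delta^{-1}$-Lipschitz, \eqref{eq:slice} bounds this derivative on compact sets, uniformly in $d$.

After extraction, $F_d\to F$ locally uniformly, and $q_d\to q$ uniformly together with its derivative. Here $q$ is a smooth positive probability density and $\int Fq=0$. Choose $\varphi\in C_c^\infty(\R)$ with $\int\varphi q=0$ and $\int(F-\varphi)^2q<\ve^2$. Define $v_0\in C_c^\infty(\R)$ by $-(qv_0)'=\varphi q$, and put
$$
g=f-\nabla^*(v_0e)=f-v_0\,\partial_sV+v_0' .
$$
Then $\int g\,d\mu_s=F_d+(q_dv_0)'/q_d$, which has norm at most $\ve$ in $L^2(q_d)$ for large $d$. The Lipschitz constant of $g$ in $y$ is bounded uniformly in $s$ and $d$. Since $\int(\partial_sV)^2d\mu\le1/\delta$, both $g$ and $\partial_sg$ are bounded in $L^2(\mu)$.

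\smallskip
\emph{The choice of $h$.} For $\kappa>0$, let
$$
h(s,y)=(\kappa-L_s)^{-1}g=\int_0^\infty e^{-\kappa t}\,\E\,g(s,Z_t^{s,y})\,dt ,
$$
where $Z^{s,y}$ is the diffusion with generator $L_s$ started at $y$. By convexity, $y\mapsto Z_t^{s,y}$ is $1$-Lipschitz. Since the derivatives of $V$ of order at least two are bounded, each derivative of $Z_t^{s,y}$ in $(s,y)$ is bounded by a polynomial in $t$. So $h$ is smooth with derivatives of polynomial growth, and $|\nabla_yh|\le C/\kappa$ uniformly in $d$.

The field \eqref{eq:field} satisfies $\nabla^*v=f-\kappa h$. Take $R$ so large that $[-R,R]$ contains the support of $v_0$ and $M^2\,\mathbb P(|S|>R)\le\ve^2$ for all $d$. For $|s|>R$ we have $g=f$, so $|\kappa h|\le M$. For $|s|\le R$, \eqref{eq:slice} and the spectral theorem give
$$
\int(\kappa h)^2d\mu_s\le\Big(\int g\,d\mu_s\Big)^2+\kappa^2C_R^2\int g^2d\mu_s .
$$
We can therefore fix $\kappa$, independently of $d$, so that for large $d$
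\begin{equation}\label{eq:approx}
\|\nabla^*v-f\|_{L^2(\mu)}\le2\ve .
\end{equation}

Let us check that Proposition~\ref{prop:key} applies. The field $v$ is uniformly bounded. Bochner's identity on each slice gives
$$
\int\|\nabla_y^2h\|_{HS}^2\,d\mu\le\int(L_sh)^2d\mu\le\int g^2d\mu .
$$
Differentiating the equation for $h$ gives
$$
(\kappa-L_s)\,\partial_sh=\partial_sg-\langle\nabla_y\partial_sV,\nabla_yh\rangle .
$$
The right side is bounded in $L^2(\mu)$. Testing against $\partial_sh$ bounds $\nabla_y\partial_sh$ in $L^2(\mu)$. Thus $\int\|\J v\|_{HS}^2\,d\mu$ is bounded independently of $d$.

\smallskip
\emph{The norm of $v$.} The matrix $\J v$ is block triangular, so
$$
\tr\big((\J v)^2\big)=(v_0')^2+\|\nabla_y^2h\|_{HS}^2 .
$$
View $\nabla_y^2h$ as a $d\times d$ matrix that vanishes on $e$. Then
$$
\partial_iv_i=(\nabla_y^2h)_{ii}+d^{-1/2}(\partial_sv)_i,
$$
so that $\int\sum_i(\partial_iv_i)^2d\mu\le\int\|\nabla_y^2h\|_{HS}^2\,d\mu+o(1)$. By \eqref{eq:bochner} and Proposition~\ref{prop:key},
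\begin{equation}\label{eq:budget}
\int(\nabla^*v)^2d\mu\ge\E\,v_0'(S)^2+\lambda\int|\nabla_yh|^2d\mu-o(1).
\end{equation}

As in \cite{M26}, the mean of the field is estimated separately:
$$
\big(\E\,v_0(S)\big)^2=\Big(\int s\,\nabla^*v\,d\mu\Big)^2\le\Var(S)\int(\nabla^*v)^2d\mu .
$$
Also $\Var(v_0(S))\le C_P(S)\,\E\,v_0'(S)^2$. With \eqref{eq:budget}, these two bounds give
$$
\int|v|^2d\mu\le K_d\int(\nabla^*v)^2d\mu+o(1).
$$
Finally, by \eqref{eq:approx} and the Cauchy--Schwarz inequality,
$$
(1-2\ve)^2\le\Big(\int\langle\nabla f,v\rangle\,d\mu\Big)^2
\le\frac{1+\ve}{C_P(\mu)}\Big((1+2\ve)^2K_d+o(1)\Big).
$$
Since $K_d$ is bounded, this contradicts \eqref{eq:contra} when $\ve$ is small. This proves \eqref{eq:main}. The variances of $X_1$ and $S$ are at most $\sigma^2(\mu)$, so \eqref{eq:five} follows from Lemma~\ref{lem:line}.\qed

\section{The optimal constant and symmetric convex bodies}\label{sect:bodies}

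\subsection{Optimality of the constant 5}

To finish the proof of Theorem~\ref{theo:main}, we need almost extremal measures that are exchangeable. The value $5$ itself is due to Bizeul, see \cite{M26}. We use the suspension device of Bizeul, Klartag and Lehec \cite{BKL}, which turns a nonlinear statistic into a coordinate.

Fix $\ve>0$ and $K>0$. There is $g\in C_c^\infty(0,\infty)$ with
$$
\int g\,e^{-t}dt=0,\qquad\int g^2e^{-t}dt=1,\qquad\int g'^2e^{-t}dt\le\frac14+\ve .
$$
Indeed, for $g=e^{t/2}k$ the last integral is $\int(k'^2+k^2/4)\,dt$. We take for $k$ a combination of two disjoint translates of a slowly varying bump. Integration by parts also gives $\int g'e^{-t}dt=0$.

Put $G(y)=d^{-1/2}\sum_ig(y_i)$. On $\R_+^d\times\R$, consider the probability density proportional to
$$
\exp\Big(-\sum_iy_i-\frac{K\|g''\|_\infty}{2\sqrt d}\,|y|^2-K|s-G(y)|\Big).
$$
Its potential is the maximum of two convex functions, so it is log-concave. Let $(Y,S)$ have this law. The $Y_i$ are independent and identically distributed, and they converge, with all moments, to a standard exponential variable. The variable $S-G(Y)$ is independent of $Y$ and has variance $2/K^2$.

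Write $\mathbf 1=(1,\dots,1)$ and let a bar denote the average of the coordinates. The vector
$$
X=Y-\bar Y\mathbf 1+Se
$$
is exchangeable and log-concave. Its covariance has eigenvalues $\Var(Y_1)$ and $\Var(S)$, so $\sigma^2\to1+2/K^2$. With $m=\E Y_1$, consider the test function
$$
f(x)=\langle x,e\rangle+4\,G(x-\bar x\mathbf 1+m\mathbf 1).
$$
Taylor's formula gives
$$
G\big(Y-(\bar Y-m)\mathbf 1\big)-G(Y)=-\sqrt d\,(\bar Y-m)\,\frac1d\sum_ig'(Y_i)+O\big(\sqrt d\,(\bar Y-m)^2\big).
$$
This tends to $0$ in $L^2$, because $\E g'(Y_1)\to0$. Hence $\Var f(X)\to25+2/K^2$. The gradients of the two terms of $f$ are orthogonal, so
$$
\limsup_{d\to\infty}\E|\nabla f(X)|^2\le1+16\Big(\frac14+\ve\Big).
$$
Therefore
$$
\liminf_{d\to\infty}\frac{C_P(X)}{\sigma^2}\ge\frac{25}{(5+16\ve)(1+2/K^2)} .
$$
Letting $\ve\to0$ and $K\to\infty$ completes the proof of Theorem~\ref{theo:main}.\qed

\subsection{Proof of Theorem~\ref{theo:sym}}

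The lower bound is clear. In both cases $\sigma^2(\mu)\le2\Var(X_1)\le2C_P(X_1)$ for $d\ge2$. So it suffices to prove $C_P(\mu)\le C_P(X_1)+o(1)\sigma^2(\mu)$.

If $\mu$ is supported on $e^\perp$, apply \eqref{eq:main} to $X+t\xi e$, where $\xi$ is an independent standard Gaussian variable, and let $t\to0$.

Now assume invariance under sign changes. The reduction at the start of Section~\ref{sect:main} preserves this invariance. It is thus enough to show that $\limsup C_P(\mu)\le1/\lambda$ in the setting of Section~\ref{sect:frame}.

For a diagonal matrix of signs $D$, apply Proposition~\ref{prop:key} to the field $Dv(Dx)$. The left side of \eqref{eq:key} is unchanged, while $e$ is replaced by $De$ on the right. The average of $\langle v,De\rangle^2$ over all $D$ is $|v|^2/d$. For gradient fields satisfying the hypotheses of that proposition, \eqref{eq:bochner} then gives
$$
\int(\nabla^*v)^2d\mu\ge\lambda\int|v|^2d\mu-o(1).
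$$

Take $f$ from Lemma~\ref{lem:bounded} and $v=\nabla(\kappa-L)^{-1}f$, with $\kappa>0$ small and fixed. As before, $v$ is uniformly bounded. Moreover,
$$
\int\|\J v\|_{HS}^2\,d\mu\le\int(\nabla^*v)^2d\mu\le1,\qquad
\|\nabla^*v-f\|_{L^2(\mu)}\le2C_0\kappa .
$$
It follows that
$$
(1-2C_0\kappa)^2\le\Big(\int\langle\nabla f,v\rangle\,d\mu\Big)^2\le\frac{1+\ve}{C_P(\mu)}\Big(\frac1\lambda+o(1)\Big).
$$
Let $d\to\infty$, and then let $\kappa$ and $\ve$ tend to $0$.\qed

\subsection{Convex bodies}

Let $\Omega\subset\R^d$ be a convex body invariant under permutations and sign changes, and let $A(t)=\vol_{d-1}(\Omega\cap\{x_1=t\})$. By Theorem~\ref{theo:sym}, $\lambda_1(\Omega)$ is within a factor $1+\ve_d$ of the spectral gap of the Sturm--Liouville operator $u\mapsto-(Au')'/A$. When the marginals converge, so does the gap.

\begin{corol}\label{corol:limit}
Let $\mu_d$ satisfy the assumptions of Theorem~\ref{theo:sym}. If the law of $X_1$ converges weakly to a non-degenerate law $\pi$, then $\lambda_1(\mu_d)\to\lambda_1(\pi)$.
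\end{corol}

\begin{proof}
Let $\pi_d$ be the law of $X_1$. We must show that $C_P(\pi_d)\to C_P(\pi)$, and lower semicontinuity gives one half. For $\delta>0$, the measures $\pi_d*\gamma_\delta$ converge to $\pi*\gamma_\delta$ in total variation. Their almost extremal functions from Lemma~\ref{lem:bounded} are uniformly bounded and uniformly Lipschitz. Using them as test functions for $\pi*\gamma_\delta$, and then $(F_1)$, we obtain
$$
\limsup C_P(\pi_d)\le\limsup C_P(\pi_d*\gamma_\delta)\le C_P(\pi*\gamma_\delta)\le C_P(\pi)+\delta .
$$
Let $\delta\to0$.
\end{proof}

\emph{The $\ell_p$ balls.} Let $B_p^d$ be the unit ball of $\ell_p^d$, with $1\le p<\infty$. The density of $X_1$ is proportional to $(1-|t|^p)_+^{(d-1)/p}$. So $d^{1/p}X_1$ converges to the Subbotin law $\pi_p\propto e^{-|t|^p/p}dt$, and
$$
\lambda_1(B_p^d)\sim\lambda_1(\pi_p)\,d^{2/p}.
$$
For $p=2$ this is the classical equivalent $d$. For the cross-polytope it gives $\lambda_1(B_1^d)\sim d^2/4$.

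\smallskip
\emph{Orlicz balls.} Let $U:\R\to\R_+$ be even and convex, vanishing only at $0$, and let $E>0$. Choose $\beta>0$ so that the probability measure $\pi\propto e^{-\beta U}dt$ satisfies $\int U\,d\pi=E$. The first marginal of the uniform law on $\{\sum_iU(x_i)\le Ed\}$ converges to $\pi$, see \cite{JP}. Hence
$$
\lambda_1\Big(\Big\{x\in\R^d:\sum_iU(x_i)\le Ed\Big\}\Big)\longrightarrow\lambda_1(\pi).
$$

\emph{The simplex.} On $\Sigma_d=\{x\in\R_+^d:\sum_ix_i=1\}$, the variable $d\,X_1$ converges to the exponential law, whose gap is $1/4$. After a translation into $e^\perp$, we get
$$
\lambda_1(\Sigma_d)\sim\frac{d^2}4,\qquad\frac{C_P(\Sigma_d)}{\sigma^2(\Sigma_d)}\longrightarrow4 .
$$
By Theorem~\ref{theo:sym} and Lemma~\ref{lem:line}, every log-concave measure with the symmetries of the simplex has $C_P/\sigma^2\le4+o(1)$. In isotropic position, the simplex thus has asymptotically the smallest gap in its symmetry class.

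\section{Appendix}

We include a proof of the sharp bound on the line, for which no novelty is claimed.

\begin{lem}\label{lem:line}
A log-concave law on $\R$ with variance $\sigma^2$ satisfies $C_P\le4\sigma^2$.
\end{lem}

\begin{proof}
We first show that $\mathcal I(p)\ge p(1-p)/\sigma$. Hoeffding's formula reads
$$
\sigma^2=\int_0^1\!\!\int_0^1\frac{\min\{p,q\}-pq}{\mathcal I(p)\,\mathcal I(q)}\,dp\,dq .
$$
Replacing the concave function $\mathcal I$ by a supporting line at $p$ keeps $\mathcal I(p)$ and does not increase $\sigma$. So we may assume that $\mathcal I(p)=a(1-p)+a'p$ with $a,a'\ge0$. Then
$$
\frac{\mathcal I(p)}{p(1-p)}\ge(\sqrt a+\sqrt{a'})^2 .
$$
Up to scaling, reflection and limits, the law has density proportional to $e^{-t}$ on $[-r,r]$, and $a,a'$ are its values at the endpoints. In this case
$$
(\sqrt a+\sqrt{a'})^{-2}=\tanh\frac r2,\qquad\sigma^2=1-\frac{r^2}{\sinh^2r}.
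$$
The required inequality $\sigma\ge\tanh(r/2)$ is equivalent to $r\le2\sinh(r/2)$, which holds.

The logistic law has profile $p(1-p)$. So the increasing map that sends it to the given law is $\sigma$-Lipschitz. Up to a constant, the logistic potential is $V(t)=2\log\cosh(t/2)$, and the weight $w(t)=\cosh(t/2)$ satisfies
$$
V''-\frac{Lw}w=\frac14 .
$$
The criterion $\lambda_1\ge\inf(V''-Lw/w)$ of Chen and Wang \cite{CW}, which is the one-dimensional form of the intertwining bound of \cite{BJ}, shows that the logistic law has $C_P\le4$. The lemma follows.
\end{proof}

\end{document}
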